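\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathsf{d}}

\title[The stability threshold for self-similar blowup]{The stability threshold for self-similar blowup in a heat equation with H\'enon-type absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $\partial_tu-\Delta u=|u|^{p-1}u-c|x|^2|u|^{2p-2}u$ on $\R^d$ has an explicit self-similar blowup solution for $0<c<p/d^2$, discovered by Glogi\'c, Kistner and Sch\"orkhuber. We decide its stability for every $d\ge1$, every real $p>1$ and every admissible $c$, under non-radial perturbations that are small only in $L^\infty$. There is a critical coupling $c_*$ such that the solution is stable for $c\ge c_*$ and has exactly $d$ genuinely unstable directions for $c<c_*$. The stable range is non-empty if and only if $(d-7)p<d+1$. For $d=p=3$ one has $0.0669<c_*<0.0711$. At $c=c_*$ the linearization has a kernel, and the convergence to the profile is logarithmic.
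\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is about the Cauchy problem for
\begin{equation}\label{PDE}
\partial_tu-\Delta u=|u|^{p-1}u-c|x|^2|u|^{2p-2}u,\qquad x\in\R^d,
\end{equation}
where $u$ is real, $d\ge1$, $p>1$ and $c>0$. When $c=0$, stable blowup is modelled on the spatially constant solution, see \cite{MZ}. A nonlinearity that depends on $x$ has no such solution. Self-similar solutions can take its place, see \cite{FT} for the H\'enon equation, but their profiles are rarely explicit. Glogi\'c, Kistner and Sch\"orkhuber \cite{GKS} observed that Eq.~\eqref{PDE} is an exception. For $0<c<p/d^2$ it is solved by
\begin{equation}\label{profile}
u_T(t,x)=(T-t)^{-m}\phi\Big(\frac{x}{\sqrt{T-t}}\Big),\qquad \phi(y)=\Big(\frac{m(b+2d)}{b+|y|^2}\Big)^{m},
\end{equation}
where
\[
m=\frac1{p-1},\qquad b=2\big(\sqrt{p/c}-d\big)\in(0,\infty).
\]

They studied $u_T$ for $d=3$ and odd integers $p$, under Schwartz perturbations that are small in a Sobolev space with additional angular regularity. They proved stability of some finite co-dimension for all admissible $c$, and stability for $p=3$ and $\frac14<c<\frac13$. On the basis of numerics and of the limit $c\to0$, they predicted that a single genuinely unstable eigenvalue, with angular momentum $\ell=1$, is present for small $c$ and disappears at a critical coupling. We know of no other work on the stability of $u_T$.

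\subsection{Main results}
We settle the stability question for all $(d,p,c)$, including the critical coupling itself. In similarity variables, the linearization at $\phi$ is the operator
\begin{equation}\label{L}
\mc L=\Delta-\tfrac12y\cdot\nabla-m+V,\qquad V=p\phi^{p-1}-c(2p-1)|y|^2\phi^{2p-2}.
\end{equation}
It is self-adjoint on $L^2_\sigma=L^2(\R^d,e^{-|y|^2/4}dy)$ and has compact resolvent. Time translation produces the eigenvalue $1$. Let $\lambda_1=\lambda_1(c)$ be the largest eigenvalue in the sector $\ell=1$. Let $e_1,\dots,e_d$ be corresponding orthonormal eigenfunctions, with $e_j$ equal to $y_j$ times a fixed positive radial function.

\begin{theorem}[The critical coupling]\label{ThmSpec}
Let $d\ge1$, $p>1$ and $0<c<p/d^2$. Apart from the simple eigenvalue $1$ and the $d$-fold eigenvalue $\lambda_1<\frac12$, the spectrum of $\mc L$ is negative. The function $\lambda_1(c)$ is continuous and strictly decreasing. Put $D=7-d+\frac8{p-1}$.
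\begin{enumerate}
\item If $D\le0$, that is $(d-7)p\ge d+1$, then $\lambda_1>0$ for all $c$. In this case we set $c_*=p/d^2$.
\item If $D>0$, then $\lambda_1$ has a unique zero $c_*=4p/(b_*+2d)^2$, and
\begin{equation}\label{window}
\max\Big\{D-1,\ \frac{3p+1}{4p}\,D\Big\}<b_*<\frac{8p}{9p-1}\,D .
\end{equation}
\end{enumerate}
\end{theorem}

For $d=p=3$ this gives $7<b_*<\frac{96}{13}$, hence $0.0669<c_*<0.0711$. We measure the distance from a solution $u$ to $u_T$ by the scale-invariant quantity
\[
\dist_T(t)=(T-t)^m\|u(t)-u_T(t)\|_{\infty}.
\]
If $\dist_T(t)\to0$ as $t\to T^-$, then $u$ blows up at the origin at time $T$ with profile $\phi$.

\begin{theorem}[Co-dimension $d$ stability]\label{ThmCodim}
Let $d\ge1$, $p>1$ and $0<c<c_*$. There are $\gamma,\delta_1,\nu,C>0$ such that the following holds. For every $\varphi_0\in L^\infty(\R^d)$ with $\|\varphi_0\|_\infty\le\gamma$ there is exactly one pair $(T,a)\in(0,\infty)\times\R^d$ with $|a|\le\delta_1$ for which the solution of Eq.~\eqref{PDE} with data
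\[
u(0)=\phi+\varphi_0+\sum_{j=1}^da_je_j
\]
exists on $[0,T)$ and satisfies
\begin{equation}\label{trapped}
\sup_{0\le t<T}\dist_T(t)\le\delta_1 .
\end{equation}
This solution obeys $\dist_T(t)\le C\|\varphi_0\|_\infty(1-t/T)^\nu$. The pair $(T,a)$ is a Lipschitz function of $\varphi_0$, and $a=0$ if $\varphi_0$ is even.

Moreover, $u_T$ is unstable. There is $f\in C_c^\infty(\R^d)$ such that, for all small $\eps\ne0$, the solution with data $\phi+\eps f$ does not satisfy \eqref{trapped} for any $T$.
\end{theorem}

\begin{theorem}[Stable blowup]\label{ThmStable}
Let $d\ge1$, $p>1$ and $c_*\le c<p/d^2$. There are $\gamma,\nu,C>0$ such that, if $0<\|\varphi_0\|_\infty\le\gamma$, the solution of Eq.~\eqref{PDE} with data $\phi+\varphi_0$ blows up at a time $T$ with $|T-1|\le C\|\varphi_0\|_\infty^{3/4}$, and
\[
\dist_T(t)\le
\begin{cases}
C\|\varphi_0\|_\infty(1-t/T)^\nu,& c>c_*,\\[2pt]
C\big(\|\varphi_0\|_\infty^{-2/3}+|\log(1-t/T)|\big)^{-1/2},& c=c_*.
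\end{cases}
\]
For $c=c_*$ the rate is optimal: there are arbitrarily small $\varphi_0\in L^\infty$ for which $\liminf_{t\to T^-}|\log(T-t)|^{1/2}\,\dist_T(t)>0$.
\end{theorem}

Thus $u_T$ is stable if and only if $c\ge c_*$. Under even perturbations, in particular radial ones, it is stable for all admissible $(d,p,c)$.

\begin{remark}
Theorem \ref{ThmSpec} proves the spectral picture predicted in \cite[Remark 1.3 and Appendix B]{GKS}. Since $\lambda_1$ has multiplicity $d$, the co-dimension for small $c$ is $d$, rather than the value one conjectured there. The Sobolev norm used in \cite{GKS} controls the $L^\infty$ norm, so our class of data is larger. In return, \cite{GKS} obtains convergence in that stronger norm, which we do not consider.
\end{remark}

\begin{remark}
Conjugation by the time-translation mode, a multidimensional form of the factorization used in \cite{GKS}, turns $1-\mc L$ into a diffusion operator. Its even spectrum is controlled by an inequality of Cordero-Erausquin and Rotem \cite{CR}, whose short proof we include. The threshold is located with explicit comparison functions.

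In the nonlinear argument we combine $L^2_\sigma$ estimates with the maximum principle, as in \cite{CRS}, and use the topological shooting of \cite{BK,MZ}. The weight $|x|^2$ does no harm there because it comes with a favourable sign. At $c=c_*$ we reduce the flow to the neutral modes, in the spirit of \cite{FK,FL}, and find $\dot z\approx\kappa|z|^2z$. The main difficulty is that neither $c_*$ nor the neutral modes are explicit. In Appendix \ref{App} we prove that nevertheless $\kappa<0$ for all $(d,p)$. No numerical computation is used.
\end{remark}

\subsection{Notation and conventions}
Implicit constants may depend on $d$, $p$ and $c$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2_\sigma$, and $L^r_\sigma$ for the other Lebesgue spaces of the same measure. Further, $\langle y\rangle=(1+|y|^2)^{1/2}$, and ``even'' and ``odd'' refer to $y\mapsto-y$. Throughout,
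\[
k=m+1>1,\quad s=|y|^2,\quad Q=b+s,\quad R=2b+s,\quad K=\frac{8k}Q,\quad B=\frac{1+K}2 .
\]
Note that $D=8k-d-1$. Solutions are bounded on compact time intervals, are classical for positive times, and attain their data in $L^1_{\rm loc}$.

\section{Formulation of the problem}

\subsection{Similarity variables}
For $T>0$ we use the variables of \cite{GK},
\[
\tau=\log\frac T{T-t},\qquad y=\frac x{\sqrt{T-t}},\qquad (T-t)^mu(t,x)=\phi(y)+\varphi(\tau,y).
\]
Then $\dist_T(t)=\|\varphi(\tau)\|_\infty$. Let $F(y,z)=|z|^{p-1}z-c|y|^2|z|^{2p-2}z$ and $\mc D_Tf=T^mf(\sqrt T\,\cdot)$. The Cauchy problem for Eq.~\eqref{PDE} becomes
\begin{equation}\label{CE}
\partial_\tau\varphi=\mc L\varphi+\mc N(\varphi),\qquad\varphi(0)=\mc D_Tu(0)-\phi,
\end{equation}
with $\mc N(f)=F(\cdot,\phi+f)-F(\cdot,\phi)-Vf$.

\subsection{Functional setup}
Let $\mc L_0=\Delta-\frac12y\cdot\nabla$. The Ornstein--Uhlenbeck semigroup $S(\tau)=e^{\tau\mc L_0}$ is positive and contractive on $L^2_\sigma$ and on $L^\infty$. By Mehler's formula, $S(1)$ maps $L^2_\sigma$ boundedly to $L^\infty_{\rm loc}$. Conjugation by $e^{|y|^2/8}$ turns $-\mc L$ into $-\Delta+|y|^2/16$ plus a bounded potential. Hence $C_c^\infty$ is a core for $\mc L$, the resolvent is compact, and
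\begin{equation}\label{osc}
\|\langle y\rangle^2f\|\lesssim\|\mc Lf\|+\|f\|.
\end{equation}

Only solutions with $\|\varphi\|_\infty\le1$ matter for our theorems. We may therefore continue the term $|z|^{p-1}z$ in $F$ linearly and in a $C^1$ manner outside $|z|\le\phi(0)+1$, and we do so from now on. Then $\partial_zF$ is bounded above. Consequently, Eq.~\eqref{CE} has a global solution for all bounded data: replace $|y|^2$ by $\min\{|y|^2,n\}$, use the maximum principle, and let $n\to\infty$ using interior estimates. By Kato's inequality, any two solutions satisfy
\begin{equation}\label{Kato}
|\varphi-\tilde\varphi|(\tau+h)\le e^{C_1h}S(h)|\varphi-\tilde\varphi|(\tau),\qquad \tau,h\ge0 .
\end{equation}
This gives uniqueness and continuous dependence on the data in $L^2_\sigma$. The same argument gives uniqueness for Eq.~\eqref{PDE}. Both $\varphi$ and $\mc N(\varphi)$ belong to $C([0,\infty),L^2_\sigma)$, and Duhamel's formula holds in $L^2_\sigma$.

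We fix a ball $\mathbb B$ and $\delta_0\in(0,1]$ such that
\begin{equation}\label{ball}
p(\phi+\delta_0)^{p-1}\le m/2\quad\text{outside }\mathbb B .
\end{equation}

\begin{lemma}\label{LemBdd}
If $f\in\mc D(\mc L)$, $\lambda\ge0$ and $(\lambda-\mc L)f\in L^\infty$, then $f\in L^\infty$.
\end{lemma}

\begin{proof}
By elliptic regularity $f$ is locally bounded. Put $W=\lambda+m-1_{\mathbb B^c}V\ge m/2$. Then $h=(W-\mc L_0)f$ is bounded, and $|f|\le(m/2-\mc L_0)^{-1}|h|\le\frac2m\|h\|_\infty$.
\end{proof}

In particular, $e_1,\dots,e_d$ are bounded when $\lambda_1\ge0$.

\section{The linear operator}

\subsection{Ground state representation}
Differentiating $u_T$ in $T$ shows that $g=Q^{-k}$ satisfies $\mc Lg=g$. We set $e_0=g/\|g\|$. It follows that
\[
\mc L(gh)=g\,(1-\mc A)h,\qquad \mc A=-\Delta+B\,y\cdot\nabla .
\]
The operator $\mc A$ is associated with the form $\int|\nabla h|^2d\mu$ on $L^2(\mu)$, where
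\[
d\mu=e^{-U}dy,\qquad U=\tfrac s4+2k\log Q,\qquad\nabla U=By .
\]
We write $(\cdot,\cdot)$ for the inner product of $L^2(\mu)$. The next lemma follows the proofs of \cite[Theorems 3 and 4]{CR}.

\begin{lemma}\label{LemBL}
\begin{enumerate}
\item If $f$ lies in the sector of angular momentum $\ell$, then $\int|\nabla f|^2d\mu\ge\ell\int Bf^2d\mu$.
\item Every non-constant even eigenfunction of $\mc A$ has eigenvalue larger than $1$.
\item For even $f$ in the form domain,
\begin{equation}\label{BL}
\big(f,(\mc A-1)^{-1}f\big)\le-\int f^2d\mu+\int\frac1K\Big(|\nabla f|^2+\frac{(y\cdot\nabla f)^2}b\Big)d\mu .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By density, it suffices to prove (1) for $f=Yw$, with $Y$ a homogeneous harmonic polynomial of degree $\ell$ and $w\in C_c^\infty$ radial. Since $\mc AY=\ell BY$, integration by parts gives
\[
\int|\nabla f|^2d\mu=\int\big(Y^2|\nabla w|^2+\ell Bf^2\big)d\mu .
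\]

Now let $h\in C_c^\infty$ be even. Each $\partial_ih$ is odd, so (1) gives $\int|\nabla^2h|^2d\mu\ge\int B|\nabla h|^2d\mu$. We insert this and $\nabla^2U=BI-Kyy^T/Q$ into Bochner's identity
\[
\int(\mc Ah)^2d\mu=\int\big(|\nabla^2h|^2+\nabla h\cdot\nabla^2U\,\nabla h\big)d\mu .
\]
The result is
\begin{equation}\label{Bochner}
\big(\mc Ah,(\mc A-1)h\big)\ge\int\nabla h\cdot\mc M\nabla h\,d\mu,\qquad\mc M=K\Big(I-\frac{yy^T}Q\Big)>0 .
\end{equation}
This extends to all even $h\in\mc D(\mc A)$ and implies (2).

For (3), put $h=(\mc A-1)^{-1}f$ and $X=(f,\mc Ah)=\int\nabla f\cdot\nabla h\,d\mu$. By Cauchy--Schwarz and \eqref{Bochner},
\[
X^2\le X\int\nabla f\cdot\mc M^{-1}\nabla f\,d\mu .
\]
Since $X\ge0$, $\mc M^{-1}=K^{-1}(I+yy^T/b)$ and $(f,h)=X-(f,f)$, we obtain \eqref{BL}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSpec}}\label{SecSpec}
By Lemma \ref{LemBL}, the second radial eigenvalue of $\mc A$ exceeds $1$. Since $B>\frac12$, so do all eigenvalues with $\ell\ge2$, and $\lambda_1<\frac12$. Let $r=|y|$ and $\rho=r^{d-1}e^{-U}$. In the sector $\ell=1$ the form of $\mc A$ is
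\[
\int_0^\infty\Big(H'^2+\frac{d-1}{r^2}H^2\Big)\rho\,dr,
\]
and it is defined on a subspace of the radial form domain. By the min-max principle, its second eigenvalue is at least the second radial one. So only its lowest eigenvalue $1-\lambda_1$ can be less than or equal to $1$. The corresponding eigenfunction of $\mc A$ is
\[
\psi=y_1w(s)=\frac{y_1}rH(r),
\]
where $w$ is smooth and positive on $[0,\infty)$. The function $e_1$ is a positive multiple of $g\psi$.

\emph{Monotonicity.} The eigenvalue $\lambda_1$ is continuous in $c$, because $V\in L^\infty$ is. We have
\[
(\rho H')'=\Big(\frac{d-1}{r^2}-(1-\lambda_1)\Big)\rho H,
\]
so $\rho H'$ first increases (if $d\ge2$) and then decreases. It is non-negative at $0$. Its limit at infinity vanishes, because $\int\rho H'^2\,dr<\infty$. Thus $H'>0$.

Let $\tilde b>b$, and mark the corresponding objects with a tilde. The measures $\mu$ and $\tilde\mu$ are comparable, and $\tilde{\mc A}\psi=(1-\lambda_1)\psi-(B-\tilde B)\,y\cdot\nabla\psi$. Pairing with $\tilde\psi$ gives
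\[
(\tilde\lambda_1-\lambda_1)\int\psi\tilde\psi\,d\tilde\mu=\int(B-\tilde B)\,\tilde\psi\,y\cdot\nabla\psi\,d\tilde\mu>0 .
\]
Hence $\lambda_1$ increases with $b$, and so it decreases with $c$.

\emph{Comparison functions.} From now on, primes denote derivatives in $s$. Put $\beta=D-b$ and $\varrho=s^{d/2+1}e^{-U}$. For any $\bar w(s)$,
\begin{equation}\label{radial}
(1-\mc A)(y_1\bar w)=y_1\Big(\frac{4s}\varrho(\varrho\bar w')'-\frac{K-1}2\bar w\Big),
\end{equation}
and $2s\varrho'/\varrho=d+2-sB=\frac R2(K-1)+1-\beta$. Given $\bar\chi(s)\ge0$, define $\bar w>0$ by $2\bar w'/\bar w=1/(R+\bar\chi)$. Then $\bar w$ grows at most polynomially, and \eqref{radial} becomes
\begin{equation}\label{res}
(1-\mc A)(y_1\bar w)=\frac{\mc R[\bar\chi]}{(R+\bar\chi)^2}\,y_1\bar w,
\end{equation}
where
\[
\mc R[\bar\chi]=(R+\bar\chi)\Big(1-\beta-\frac{\bar\chi}2(K-1)\Big)-s-2s\bar\chi' .
\]
We only use affine functions $\bar\chi$. Pairing \eqref{res} with $\psi$ shows that, if $\mc R[\bar\chi]$ has a fixed sign and does not vanish identically, then $\lambda_1$ has that sign. We compute
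\begin{equation}\label{tworesiduals}
\mc R[0]=2b-\beta R,\qquad\mc R[2\beta]=2b+2\beta-8k\beta\,\frac{R+2\beta}Q\quad(\beta>0).
\end{equation}
The second function increases from $(2b+2\beta)(1-8k\beta/b)$ to $2b+2\beta-8k\beta$. Therefore
\[
\lambda_1>0\ \text{ if }\ \beta\le\frac b{8k},\qquad\qquad\lambda_1<0\ \text{ if }\ \beta\ge\min\Big\{1,\frac b{4k-1}\Big\}.
\]
If $D\le0$, the first alternative holds for all $b$. If $D>0$, the first holds for large $b$ and the second for small $b$. So $\lambda_1$ has a unique zero, and at this zero
\begin{equation}\label{beta}
\frac b{8k}<\beta<\min\Big\{1,\frac b{4k-1}\Big\}.
\end{equation}
This is \eqref{window}.\qed

\subsection{The neutral mode}
At the threshold we need to know that $w$ is close to a multiple of $\sqrt R$.

\begin{lemma}\label{LemChi}
Let $c=c_*<p/d^2$. Then $2w'/w=1/(R+\chi)$, where for $s>0$
\[
0<\chi<\min\Big\{2,\frac{2b}3,\frac Q4\Big\},\qquad0<\chi'<\frac\chi Q .
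\]
\end{lemma}

\begin{proof}
Put $\xi=2w'/w$, and let $\bar\chi\ge0$ be affine. From \eqref{radial}, \eqref{res} and $\lambda_1=0$ we get the Wronskian identity
\begin{equation}\label{Wr}
\varrho w\bar w\Big(\frac1{R+\bar\chi}-\xi\Big)=\int_0^s\omega\,\mc R[\bar\chi]=-\int_s^\infty\omega\,\mc R[\bar\chi],\qquad\omega=\frac{\varrho w\bar w}{2s(R+\bar\chi)^2}>0 .
\end{equation}
The second equality is the pairing of \eqref{res} with $\psi$. By \eqref{tworesiduals} and \eqref{beta}, $\mc R[0]$ changes sign once, from $+$ to $-$, and $\mc R[2\beta]$ changes sign once, from $-$ to $+$. Hence $1/(R+2\beta)<\xi<1/R$. So $\chi=1/\xi-R$ is well defined and solves $\mc R[\chi]=0$. Moreover, $0<\chi<2\beta<\min\{2,2b/3\}$.

Fix $s_1>0$ and choose $\bar\chi$ with $\bar\chi(s_1)=\chi(s_1)$. By \eqref{Wr}, $\mc R[\bar\chi]$ has a zero in $(0,s_1)$ and another in $(s_1,\infty)$. Also $\mc R[\bar\chi]=2s(\chi'-\bar\chi')$ at $s_1$. We make two choices.
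\begin{itemize}
\item If $\bar\chi$ is constant, then $Q\mc R[\bar\chi]$ is a quadratic polynomial with leading coefficient $\bar\chi/2-\beta<0$. It is positive between its zeros, so $\chi'(s_1)>0$.
\item If $\bar\chi=\alpha Q$ with $\alpha>0$, then $\mc R[\bar\chi]$ is a quadratic polynomial with positive leading coefficient. So $\chi'(s_1)<\alpha=\chi(s_1)/Q(s_1)$.
\end{itemize}
In particular $\chi/Q$ decreases. Finally, $\mc R[\chi](0)=0$ and \eqref{beta} give
\[
\frac{\chi(0)}b=\frac{2(1-\beta)}{8k-b}<\frac1{4k}<\frac14 .\qedhere
\]
\end{proof}

\section{The nonlinear time evolution}

\subsection{Estimates for the nonlinearity and the initial data}
Let $V_j=\frac1{j!}\partial_z^jF(\cdot,\phi)$. There is $N$ such that $|V_2|+|V_3|\lesssim\langle y\rangle^N$ and
\begin{equation}\label{Taylor}
\Big|\mc N(f)-\sum_{j=2}^nV_jf^j\Big|\lesssim\langle y\rangle^N|f|^{n+1}\qquad\text{for }|f|\le1,\ n=1,2,3 .
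\end{equation}
Where $|f|\le\phi/2$, this is Taylor's theorem. Elsewhere, all terms are polynomially bounded and $1\le2|f|/\phi$. In particular, $\|\mc N(f)\|\lesssim\|f\|_\infty^2$. The next lemma closes the estimates by returning from $L^2_\sigma$ to $L^\infty$.

\begin{lemma}\label{LemSup}
Let $E(\tau)>0$ satisfy $-\frac m4E\le\dot E\le0$, with $E(0)$ sufficiently small. Suppose that $\varphi$ solves Eq.~\eqref{CE}, that $\|\varphi(0)\|_\infty\le E(0)$, and that $\|\varphi\|\le E$ on $[0,\tau_*]$. Then $\|\varphi\|_\infty\le C_0E$ on $[0,\tau_*]$, where $C_0$ depends only on $d,p,c$.
\end{lemma}

\begin{proof}
We use \eqref{Kato} with $\tilde\varphi=0$, starting from time $0$ if $\tau\le1$ and from time $\tau-1$ otherwise. This gives $\|\varphi(\tau)\|_{L^\infty(\mathbb B)}\lesssim E(\tau)$. As long as $\|\varphi\|_\infty\le\delta_0$, Kato's inequality, \eqref{ball} and the sign of the absorption term give
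\[
\partial_\tau|\varphi|\le\big(\mc L_0-\tfrac m2\big)|\varphi|+C1_{\mathbb B}|\varphi| .
\]
Hence
\[
\|\varphi(\tau)\|_\infty\le e^{-m\tau/2}E(0)+C\int_0^\tau e^{-m(\tau-\tau')/2}E(\tau')\,d\tau'\le C_0E(\tau).
\]
By \eqref{Kato}, $\|\varphi\|_\infty$ grows at most by the factor $e^{C_1}$ in unit time. So the condition $\|\varphi\|_\infty\le\delta_0$ persists if $e^{C_1}C_0E(0)\le\delta_0$.
\end{proof}

Let $T,\tilde T\in[\frac12,\frac32]$. The map $T\mapsto\mc D_T\phi$ is smooth with values in $L^\infty$, and
\begin{equation}\label{dT}
\partial_T\mc D_T\phi\big|_{T=1}=mb\,\phi/Q=c_0e_0,\qquad c_0>0 .
\end{equation}
For $f\in L^\infty$, the map $T\mapsto\mc D_Tf$ is continuous in $L^2_\sigma$. It need not be Lipschitz there, so we also use the weaker norm $\|f\|_*=\|\Lambda^{-1/2}f\|$, where $\Lambda=2-\mc L\ge1$. We have
\begin{equation}\label{dil}
\|\mc D_Tf\|\lesssim\|f\|_{L^4_\sigma},\qquad\|\mc D_Tf-\mc D_{\tilde T}f\|_*\lesssim|T-\tilde T|\,\|f\|_\infty .
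\end{equation}
The first bound follows from Cauchy--Schwarz. For the second, note that $T\partial_T\mc D_Tf=(m+\frac12y\cdot\nabla)\mc D_Tf$, and that integration by parts gives
\[
|\langle y\cdot\nabla f,h\rangle|\lesssim\|f\|_\infty\big(\|h\|+\|\nabla h\|\big)\lesssim\|f\|_\infty\|\Lambda^{1/2}h\| .
\]

We use Wa\.zewski's principle in the following form.

\begin{lemma}\label{LemShoot}
Let $X_\zeta(\tau)\in\R^n$ be continuous in $(\zeta,\tau)\in\{\zeta\in\R^n:|\zeta|\le2\}\times[0,\infty)$ and $C^1$ in $\tau$, with $|X_\zeta(0)-\zeta|<1$. Suppose that $\frac d{d\tau}|X_\zeta|(\tau)>0$ whenever $|X_\zeta|\le1$ on $[0,\tau]$ and $|X_\zeta(\tau)|=1$. Then there is $\zeta$ with $|X_\zeta(\tau)|<1$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
Otherwise, the first time $\tau_\zeta\ge0$ with $|X_\zeta|\ge1$ is finite. By transversality it is continuous in $\zeta$. The map $\zeta\mapsto X_\zeta(\tau_\zeta)$ has no zero in the ball. On the boundary it equals $X_\zeta(0)$, so it has degree one there. This is a contradiction.
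\end{proof}

\subsection{Construction of solutions for $c\ne c_*$}
Let $n=0$ if $c>c_*$, and $n=d$ if $c<c_*$. Let $P$ be the orthogonal projection onto the span of $e_0,\dots,e_n$. By Theorem \ref{ThmSpec}, $\mc L>0$ on the range of $P$, and $\mc L\le-2\nu$ on its kernel for some $\nu\in(0,m/4]$. For $(T,a)\in(0,\infty)\times\R^n$ we put
\[
\zeta=(c_0(T-1),a)\in\R^{n+1},\qquad\zeta\cdot e=\sum_{j=0}^n\zeta_je_j .
\]
We consider Eq.~\eqref{CE} with $u(0)=\phi+\varphi_0+\sum_{j=1}^na_je_j$.

\begin{proposition}\label{PropExist}
If $\|\varphi_0\|_\infty$ is small, there is $\zeta$ with $|\zeta|\lesssim\|\varphi_0\|_\infty$ such that $\|\varphi(\tau)\|_\infty\lesssim\|\varphi_0\|_\infty e^{-\nu\tau}$ for all $\tau\ge0$.
\end{proposition}

\begin{proof}
We may assume $\varphi_0\ne0$. Put $\delta=C_2\|\varphi_0\|_\infty$ and $E=\delta e^{-\nu\tau}$, and let $|\zeta|\le2\delta$. By \eqref{dT} and the continuity of dilations, we can first take $C_2$ large and then $\delta$ small so that
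\[
\|\varphi(0)-\zeta\cdot e\|\le\delta/4,\qquad\|\varphi(0)\|_\infty\lesssim\delta .
\]
Suppose that $\|P\varphi\|\le E$ on $[0,\tau_*]$. As long as also $\|(1-P)\varphi\|\le E$, Lemma \ref{LemSup} and \eqref{Taylor} give $\|\varphi\|_\infty\lesssim E$ and $\|\mc N(\varphi)\|\lesssim E^2$. Duhamel's formula then yields
\[
\|(1-P)\varphi\|\le E/4+C\delta E\le E/2 .
\]
By continuity, these bounds hold on all of $[0,\tau_*]$. If $\|P\varphi\|=E$ at $\tau_*$, then at that time $\frac d{d\tau}\|P\varphi\|\ge\lambda E-CE^2>0$, where $\lambda$ is the least positive eigenvalue. So Lemma \ref{LemShoot} applies to $X=P\varphi/E$, with parameter $\zeta/\delta$.
\end{proof}

\begin{lemma}\label{LemCone}
Let $\varphi,\tilde\varphi$ be solutions whose $L^\infty$ norms are at most $\delta_1$ for all $\tau\ge0$, and put $h=\varphi-\tilde\varphi$. If $\delta_1$ is small, then $\|Ph(0)\|_*\le\|(1-P)h(0)\|_*$.
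\end{lemma}

\begin{proof}
The functions $|z|^{p-1}$ and $|z|^{2p-2}$ are uniformly continuous on bounded sets. Therefore $\partial_\tau h=\mc Lh+\mc Vh$, where $|\mc V|\le o(1)\langle y\rangle^2$ as $\delta_1\to0$. By \eqref{osc}, $\|\mc V\Lambda^{-1}f\|\le o(1)\|f\|$. Let $\nu_1>0$ be the infimum of $|\lambda|/(2-\lambda)$ over the spectrum of $\mc L$, and put $I=\|Ph\|_*^2-\|(1-P)h\|_*^2$. Then
\[
\tfrac12\dot I=\big\langle\mc L\Lambda^{-1}(2P-1)h,h\big\rangle+\big\langle h,\mc V\Lambda^{-1}(2P-1)h\big\rangle\ge(\nu_1-o(1))\|h\|^2\ge\tfrac12\nu_1I .
\]
Since $I$ is bounded, $I(0)\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCodim}}
Fix a small $\delta_1$, and then $\gamma\ll\delta_1$. Proposition \ref{PropExist} gives a pair $(T,a)$ with \eqref{trapped} and the stated decay.

Now let $(\varphi_0,T,a)$ and $(\tilde\varphi_0,\tilde T,\tilde a)$ be any two triples that satisfy \eqref{trapped}, with $|a|,|\tilde a|\le\delta_1$. At $t=0$, \eqref{trapped} gives $\big|T^m\|u(0)\|_\infty-\|\phi\|_\infty\big|\le\delta_1$. Hence $|T-1|\lesssim\delta_1$, and likewise for $\tilde T$. By \eqref{dT} and \eqref{dil},
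\[
\big\|\varphi(0)-\tilde\varphi(0)-(\zeta-\tilde\zeta)\cdot e\big\|_*\lesssim\delta_1|\zeta-\tilde\zeta|+\|\varphi_0-\tilde\varphi_0\|_{L^4_\sigma}.
\]
For small $\delta_1$, Lemma \ref{LemCone} therefore implies
\begin{equation}\label{Lip}
|\zeta-\tilde\zeta|\lesssim\|\varphi_0-\tilde\varphi_0\|_{L^4_\sigma}\lesssim\|\varphi_0-\tilde\varphi_0\|_\infty .
\end{equation}
This proves uniqueness and Lipschitz dependence. If $\varphi_0$ is even, then $(T,-a)$ is admissible along with $(T,a)$, so $a=0$.

Finally, take $f\in C_c^\infty$ close to $e_1$ in $L^4_\sigma$, and write $\eps f=\varphi_0+\eps e_1$ with $\varphi_0=\eps(f-e_1)$. By \eqref{Lip} with $\tilde\varphi_0=0$, the admissible $a$ for this $\varphi_0$ has $|a|<|\eps|$. So it is not $(\eps,0,\dots,0)$, and the data $\phi+\eps f$ violate \eqref{trapped} for every $T$.\qed

\subsection{Stable blowup: proof of Theorem \ref{ThmStable}}
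For $c>c_*$ the claim is Proposition \ref{PropExist} with $n=0$. Let $c=c_*$. Then $e_1,\dots,e_d$ span the kernel of $\mc L$, and $\mc L$ is invertible on even functions. For $z\in\R^d$ we write $z\cdot e=\sum_{j=1}^dz_je_j$ and define the even function
\[
H(z)=-\mc L^{-1}\big(V_2(z\cdot e)^2\big).
\]
The cubic vector field with components $\langle2V_2(z\cdot e)H(z)+V_3(z\cdot e)^3,e_j\rangle$ is $O(d)$-equivariant. It therefore equals $\kappa|z|^2z$, where
\begin{equation}\label{kappa}
\kappa=\langle V_3e_1^3,e_1\rangle-2\big\langle V_2e_1^2,\mc L^{-1}(V_2e_1^2)\big\rangle .
\end{equation}

\begin{proposition}\label{PropKappa}
For all $d\ge1$ and $p>1$ with $D>0$, one has $\kappa<0$.
\end{proposition}

The proof is given in Appendix \ref{App}. We decompose
\[
\varphi=z\cdot e+H(z)+r,\qquad z_j=\langle\varphi,e_j\rangle,\qquad r=r_0e_0+r_-,
\]
where $r_-$ is orthogonal to $e_0,\dots,e_d$. On that orthogonal complement, $\mc L\le-2\nu$ for some $\nu>0$. Put
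\[
\delta=\|\varphi_0\|_\infty^{1/3},\qquad E(\tau)=(\delta^{-2}+|\kappa|\tau)^{-1/2},\qquad\text{so that}\quad\dot E=-\tfrac12|\kappa|E^3 .
\]
Let $\zeta=c_0(T-1)$ range over $|\zeta|\le2\delta^{9/4}$. By \eqref{dT}, $\varphi(0)=\zeta e_0+O(\delta^3)$ in $L^\infty$.

Suppose that on some interval $[0,\tau_*]$
\begin{equation}\label{boot}
|z|\le E,\qquad\|r_-\|\le E^{9/4},\qquad|r_0|\le E^{9/4}.
\end{equation}
Lemma \ref{LemSup} gives $\|\varphi\|_\infty\lesssim E$, and so $|\dot z|\lesssim E^2$. The function $h=\varphi-z\cdot e=H(z)+r$ satisfies $\|h\|\lesssim E^2$ and $\|h\|_\infty\lesssim E$. By interpolation,
\[
\|h\|_{L^3_\sigma}\lesssim E^{5/3},\qquad\|h\|_{L^4_\sigma}\lesssim E^{3/2}.
\]
Below, polynomial weights are absorbed by H\"older's inequality. With $\Pi$ the projection onto $\ker\mc L$, we have
\[
\dot r=\mc Lr+(1-\Pi)\big(\mc N(\varphi)-V_2(z\cdot e)^2\big)-dH(z)\,\dot z .
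\]
By \eqref{Taylor}, the last two terms are $O(E\|h\|_{L^4_\sigma}+E^3)=O(E^{5/2})$ in $L^2_\sigma$. Since $|\dot E|\lesssim\delta^2E$, it follows that
\begin{equation}\label{req}
\dot r_0=r_0+O(E^{5/2}),\qquad\|r_-\|\lesssim E^{5/2}.
\end{equation}

Next, we expand $\dot z_j=\langle\mc N(\varphi),e_j\rangle$ using \eqref{Taylor} with $n=3$. The term $\langle V_2(z\cdot e)^2,e_j\rangle$ vanishes by parity. The terms that do not belong to the cubic vector field are bounded by a multiple of $E\|r\|+\|h\|_{L^3_\sigma}^2+E^2\|h\|+E^4$. Thus
\begin{equation}\label{zeq}
\dot z=\kappa|z|^2z+O(E^{13/4}).
\end{equation}

Let $\delta$ be small. At any time with $|z|=E$ we have $\frac d{d\tau}|z|\le-|\kappa|E^3+CE^{13/4}<\dot E$. Together with \eqref{req}, this shows that the first two bounds in \eqref{boot} remain strict as long as the third one holds. At any time with $|r_0|=E^{9/4}$, \eqref{req} gives $\frac d{d\tau}|r_0|>0$. Hence Lemma \ref{LemShoot} applies to $X=r_0/E^{9/4}$. It provides a $T$ for which \eqref{boot} holds for all $\tau$. Then $\|\varphi(\tau)\|_\infty\lesssim E(\tau)$, which is the asserted bound.

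It remains to prove optimality. By Lemma \ref{LemChi}, $|\psi|\lesssim Q$, so $|e_1|\lesssim\phi$ and $V_2e_1^2$ is bounded. By Lemma \ref{LemBdd}, $H(z)$ is bounded for $z=z^0:=(\delta/2,0,\dots,0)$. For small $\delta$ we repeat the argument above with $T=1$ and $\varphi(0)=z^0\cdot e+H(z^0)+\zeta e_0$. For a suitable $\zeta$ we again obtain \eqref{boot} and \eqref{zeq} for all $\tau$. At any time with $|z|=E/4$,
\[
\tfrac d{d\tau}|z|\ge-\tfrac1{64}|\kappa|E^3-CE^{13/4}>\tfrac14\dot E .
\]
Hence $\|\varphi\|_\infty\gtrsim|z|\ge E/4$ for all $\tau$.\qed

\appendix
\section{The sign of the cubic coefficient}\label{App}

We prove Proposition \ref{PropKappa}. Throughout, $c=c_*$, so that $\mc A\psi=\psi$, and integrals over $\R^d$ are taken with respect to $\mu$. By Lemma \ref{LemChi} and the equation for $w$, all integrands grow at most polynomially. This justifies the integrations by parts.

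\subsection{A local lower bound}
The substitution $\varphi=-m\phi h/Q$ turns $\mc L$ into $1-\mc A$. It turns $V_2\varphi^2+V_3\varphi^3$ into $-W_2h^2+W_3h^3$, where
\[
W_2=\frac k{2Q^2}\Big(b+2d-8(k+1)\frac sQ\Big),\quad W_3=\frac k{6Q^3}\Big((2-k)(b+2d)-8(k+1)(3-k)\frac sQ\Big).
\]
So the number \eqref{kappa} is a positive multiple of
\[
\tilde\kappa=\int W_3\psi^4+2\big(W_2\psi^2,(\mc A-1)^{-1}W_2\psi^2\big).
\]
Define the even functions
\[
n=-\frac{|\nabla\psi|^2}Q+\frac{4\psi\,y\cdot\nabla\psi}{Q^2},\qquad f=kn .
\]
Since $(1+\mc A)\frac k{2Q}=W_2$, the product rule gives $W_2\psi^2=(\mc A-1)\frac{k\psi^2}{2Q}-f$. Hence
\[
\tilde\kappa=2\big(f,(\mc A-1)^{-1}f\big)-k\big(f,\psi^2/Q\big)+\int\big(W_3+kW_2/Q\big)\psi^4 .
\]
We test $\mc A\psi=\psi$ with $\psi^3/Q^2$, and then integrate $y\cdot\nabla\psi^4$ by parts. This gives
\[
-\big(f,\psi^2/Q\big)=\frac k3\int\Big(\frac{\psi^4}{Q^2}-\frac{8\psi^3\,y\cdot\nabla\psi}{Q^3}\Big)=\frac k3\int\frac{\psi^4}{Q^3}\Big(b+2d-4(2k+3)\frac sQ\Big).
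\]
The last integrand, including the factor $k/3$, equals $(W_3+kW_2/Q)\psi^4/(k+1)$. Therefore
\[
-\tfrac12\tilde\kappa=\big(k+\tfrac12\big)\big(f,\psi^2/Q\big)-\big(f,(\mc A-1)^{-1}f\big).
\]
Testing $\mc A\psi=\psi$ with $\psi f/Q$ gives
\[
k\big(f,\psi^2/Q\big)+(f,f)=k\int Q^{-2}\,\psi\nabla\psi\cdot\nabla(Qf).
\]
Together with \eqref{BL}, this yields
\begin{equation}\label{local}
-\frac{\tilde\kappa}{2k}\ge\int\bigg(\frac k{Q^2}\psi\nabla\psi\cdot\nabla(Qn)+\frac{\psi^2n}{2Q}-\frac Q8\Big(|\nabla n|^2+\frac{(y\cdot\nabla n)^2}b\Big)\bigg).
\end{equation}

\subsection{Reduction to radial densities}
In the rest of the appendix we use the variables
\[
t=y_1^2,\qquad q=\frac bQ,\qquad v=\frac{2b}R=\frac{2q}{1+q},\qquad x=\frac sR=1-v,\qquad\theta=\frac QR=1-\frac v2 .
\]
They satisfy
\[
0<q\le v\le\min\{1,2q\},\qquad v^2\le q,\qquad qv=2q-v,\qquad\theta q=v/2,\qquad\theta(1+q)=1 .
\]
We use $qv=2q-v$ to eliminate products of $q$ and $v$. Put
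\[
\eps=\frac\chi{R+\chi},\qquad Z=\frac{w^2}R,\qquad\eta=2\theta-x\eps .
\]
Then $\xi=2w'/w=(1-\eps)/R$ and $Z'=-\eps Z/R$. Also $\partial_i\psi=w(\delta_{i1}+\xi y_1y_i)$ and $y\cdot\nabla\psi=\eta\psi$. Consequently $Qn=Z(tL-R)$, where
\[
L=4\eta(1+q)-(1-\eps)(1+\eta)=5+v+2qv\eps-x\eps^2 .
\]
We set $Y=\eps L-RL'$, so that $(ZL)'=-ZY/R$, and $M=(1-\eps)L-\eta Y$.

For a function $h(s,t)$ we have
\begin{gather*}
\nabla\psi\cdot\nabla h=2\psi\big(\eta h_s+(1+\xi t)h_t\big),\qquad y\cdot\nabla h=2(sh_s+th_t),\\
|\nabla h|^2=\tfrac4s(sh_s+th_t)^2+4t(1-t/s)h_t^2 .
\end{gather*}
So the three terms in \eqref{local}, divided by $Z^2$, are
\begin{gather*}
\frac{2k(1+q)}Q\big(L-\eta(1-\eps)\big)t+\frac{2kM}{Q^2}t^2,\qquad\qquad-\frac{(1+q)^2}2t+\frac{(1+q)L}{2Q}t^2,\\
-\frac{\big(s(q+\eps)+t(qL-xY)\big)^2}{2bs}-\frac{L^2}{2Q}\,t\Big(1-\frac ts\Big).
\end{gather*}
For radial $F$, let $[F]_1=\int tZ^2F$ and $[F]_2=\frac13\int t^2Z^2F$. Since $\int sZ^2F=d\,[F]_1$, the bound \eqref{local} reads
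\begin{equation}\label{twodens}
-\frac{\tilde\kappa}{2k}\ge\big[F_1/Q\big]_1+\big[F_2/Q^2\big]_2,
\end{equation}
where
\begin{align*}
F_1&=2k(1+q)\big(L-\eta(1-\eps)\big)-\frac Q2(1+q)^2-\frac{d(q+\eps)^2}{2q}-(q+\eps)\Big(L-\frac{xY}q\Big)-\frac{L^2}2,\\
F_2&=6kM+\frac32Q(1+q)L+\frac32\Big(L^2+2\theta LY-\frac{\theta xY^2}q\Big).
\end{align*}

We will use two identities:
\begin{align}
[F]_1&=\Big[\frac{1+K}2F+\frac{4\eps}RF-2F'\Big]_2,\label{I0}\\
[(K-1)F]_j&=\Big[(1-\eps)\Big(\frac{2x(1+3\eps)-4(j-1)}RF-4xF'\Big)\Big]_j,\qquad j=1,2.\label{I1}
\end{align}
The first expresses that $\partial_1(y_1^3Z^2Fe^{-U})$ has Lebesgue integral zero. For the second, note that $[F]_j$ is a constant multiple of $\int_0^\infty s^{j-2}\varrho Z^2F\,ds$. By \eqref{radial}, $8(\varrho w')'=(K-1)\varrho w/s$. Multiplying this by $s^{j-1}Z^2F/w$ and integrating by parts gives \eqref{I1}.

\subsection{Bounds on $\eps$ and $Y$}
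Lemma \ref{LemChi} gives
\begin{equation}\label{epsb}
0\le\eps\le\frac1{5+4q},\qquad\eps\le\frac{2q}{3+5q}=\frac v{3+v},\qquad\eps\le\frac16,\qquad R\eps\le2 .
\end{equation}
The third bound follows from the first if $q\ge\frac38$, and from the second otherwise. The lemma also gives
\[
R\eps'=\varsigma\eps,\qquad\varsigma=(1-\eps)(R\chi'/\chi-1)\in[-1,q].
\]
Since $Rv'=-v$ and $R(qv)'=-qv(2+q)$, we find
\[
Y=v+\eps Y_1,\qquad Y_1=L+2qv(2+q)+v\eps-2\varsigma(qv-x\eps).
\]
On the one hand, $Y_1\ge L-2\eps\ge5+v-3\eps\ge5$. On the other hand,
\[
Y_1\le5+v(1+6q+2q^2)+\eps(v+2q)\le5+9q+q .
\]
With the second bound in \eqref{epsb}, we conclude that
\begin{equation}\label{Yb}
v+5\eps\le Y\le v+(5+10q)\eps\le6q .
\end{equation}

\subsection{The first density}
We have
\[
(1+q)\big(L-\eta(1-\eps)\big)=3+7q+(4q^2-q+3)\eps-2(1-q)\eps^2 .
\]
Also $d=8k-b-1-\beta<8k-qQ-1$. Therefore
\[
F_1\ge Q(K-1)\big(\tfrac12+q\big)+kJ+\frac{(q+\eps)^2}{2q}-(q+\eps)\Big(L-\frac{xY}q\Big)-\frac{L^2}2,
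\]
where
\[
J=2(1+q)+2\eps(4q^2-q-1)-4\eps^2(1-q+1/q).
\]
Using $\eps\le\frac16$ and $\eps/q\le\frac23$, we get $J\ge2+2q-\frac{17}{48}-\frac19-\frac49\ge1+2q$. We now apply \eqref{I1} with $j=1$ and $F=\frac12+q$. This gives
\[
[F_1/Q]_1\ge\big[\big(\Phi_1+(k-1)(1+2q)\big)/Q\big]_1,
\]
where
\[
\Phi_1=J+x(1-\eps)\Big((1+3\eps)\big(1+\tfrac v2\big)+4q\Big)+\frac{(q+\eps)^2}{2q}-(q+\eps)\Big(L-\frac{xY}q\Big)-\frac{L^2}2 .
\]
Inserting $0<L\le5+v+2qv\eps$ and $Y\ge v+5\eps$, we obtain $\Phi_1\ge a_0+a_1\eps+a_2\eps^2$ with
\begin{align*}
a_0&=-\tfrac{19}2-\tfrac{17}2q+\tfrac12v-2v^2\ \ge\ -\tfrac{19}2-10q,\\
a_1&=3-22q+4q^2-2v+2v^2\ \ge\ \tfrac52-22q+4q^2,\\
a_2&=\tfrac3{2q}-17+4q+\tfrac{13}2v+\tfrac32v^2-2qv-2q^2v^2\ \ge\ \tfrac3{2q}+\tfrac{13}2q-17\ \ge\ -12 .
\end{align*}
By \eqref{epsb},
\[
a_1\eps+a_2\eps^2\ge-\frac{q(22-4q)}{5+4q}\ge-\frac12-2q,
\]
where the last step is the inequality $12q^2-10q+\frac52>0$. With $G=10+12q$, we have shown that
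\begin{equation}\label{first}
[F_1/Q]_1\ge-[G/Q]_1+(k-1)\big[(1+2q)/Q\big]_1 .
\end{equation}

\subsection{The second density}
By \eqref{I0},
\[
[G/Q]_1=\Big[Q^{-2}\Big(\tfrac12QG+4kG+4\eps(10+v)+20+48q\Big)\Big]_2 .
\]
Since $R\eps\le2$, we have
\[
\tfrac32Q(1+q)L-\tfrac12QG\ge Q\Gamma-3x\eps,\qquad\Gamma=\tfrac52+\tfrac92q .
\]
By \eqref{I1} with $j=2$ and $F=\Gamma/Q$,
\[
[\Gamma/Q]_2=\big[Q^{-2}\big(8k\Gamma+(1-\eps)\mc B\big)\big]_2,\qquad\mc B=-5+36q-19v+2v^2-6x\eps\big(\tfrac52+v\big).
\]
Combining these three formulas gives
\begin{equation}\label{second}
[F_2/Q^2]_2-[G/Q]_1\ge\Big[Q^{-2}\Big(\Phi_2+(k-1)(6M-20-12q)\Big)\Big]_2,
\end{equation}
where
\begin{align*}
\Phi_2&=\Psi+6(1-\eps)L+\tfrac32L^2-40-60q-\eps(43+v)+(1-\eps)\mc B,\\
\Psi&=Y\Big(3\theta L-6\eta-\frac{3\theta xY}{2q}\Big).
\end{align*}
We claim that $\Phi_2\ge1$.

First, $3\theta L-6\eta=3\theta(L-4)+6x\eps\ge3\theta(1+v)\ge3$. Hence $\Psi\ge3Y-\frac32\theta xY^2/q$. This bound is concave in $Y$, and $Y\in[v,6q]$ by \eqref{Yb}, so it suffices to consider the endpoints.
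\begin{itemize}
\item At $Y=v$ it equals $3v-3\theta^2xv\ge3v^2\ge3q^2\ge7q-4$.
\item At $Y=6q$ it equals $18q-54q(1-q)/(1+q)^2$. This is at least $7q-4$, because $(4+11q)(1+q)^2-54q(1-q)\ge4-35q+80q^2>0$.
\end{itemize}
Thus $\Psi\ge7q-4$.

Next, we expand $\Phi_2-\Psi$ in powers of $\eps$ and drop the non-negative terms $\frac32(L-5-v)^2$ and $6x\eps^3$. This gives $\Phi_2-\Psi\ge\tilde a_0+\tilde a_1\eps+\tilde a_2\eps^2$ with
\begin{align*}
\tilde a_0&=\tfrac{45}2-24q+2v+\tfrac72v^2,\\
\tilde a_1&=-83+72q-33v-2v^2,\\
\tilde a_2&=-6x+3xv-12qv\ \ge\ -12 .
\end{align*}
So $\tilde a_1+\tilde a_2\eps\ge-85+72q-35v$, and this lower bound is negative. Using $\eps\le1/(5+4q)$, we get
\begin{align*}
(5+4q)(\Phi_2-1)&\ge(5+4q)(\tilde a_0+7q-5)-85+72q-35v\\
&=\tfrac52+129q-68q^2-61v+\tfrac72v^2\\
&\ge\frac{\frac52+\frac{19}2q+61q^2-68q^3}{1+q}>0 .
\end{align*}
This proves the claim.

\subsection{Conclusion}
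It remains to treat the terms with the factor $k-1$. By \eqref{I0},
\[
\big[(1+2q)/Q\big]_1\ge\big[Q^{-2}\big(4k(1+2q)+2+8q\big)\big]_2\ge\big[Q^{-2}\big(4(k-1)+6+16q\big)\big]_2 .
\]
By \eqref{Yb} and $\eta\le2\theta$,
\[
M\ge(1-\eps)(5+v)-\eps^2-2\theta\big(v+(5+10q)\eps\big)=5-v+v^2-(15+6v)\eps-\eps^2 .
\]
With $\eps\le\frac16$ and $4q\ge2v$, this gives $6M-14+4q\ge\frac56-10v+6v^2\ge-\frac{10}3$. Adding \eqref{first} and \eqref{second}, and using \eqref{twodens}, we arrive at
\[
-\frac{\tilde\kappa}{2k}\ge\Big(1-\frac{10}3(k-1)+4(k-1)^2\Big)\big[Q^{-2}\big]_2\ge\frac{11}{36}\big[Q^{-2}\big]_2>0 .
\]
This proves Proposition \ref{PropKappa}.\qed

\end{document}
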